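\documentclass[onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\GT}{{\cal G}_T}
\newcommand{\FT}{{\cal F}_T}
\newcommand{\GS}{{\cal G}_S}
\newcommand{\FS}{{\cal F}_S}
\newcommand{\Q}{{\cal Q}}
\newcommand{\M}{{\cal M}}

\begin{document}

\title{Dynamical Stability and the Thermodynamic Equation of State of FRW Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of state $P=P(R_A,T)$ of the FRW apparent horizon is thermodynamically stable in Einstein gravity, but shows $P$-$V$ phase transitions in several modified theories. We show that in Lovelock gravity, of any order and in any dimension, the slope of its isotherms is given exactly by the kinetic matrix of the gravitons. The identity holds on every spherically symmetric apparent horizon. It implies that a FRW universe with stable gravitons has a positive, bounded heat capacity, and that every critical point with $T>0$ has a squared gravitational wave speed $c_T^2<-1$, where the initial value problem is ill posed. We extend the exclusion of critical points to four-dimensional Horndeski cosmologies whose horizon entropy is set by the graviton coupling. We also prove that the known critical point of gravity with a generalized conformal scalar field is unstable for all couplings. Furthermore, in four-dimensional regularized Lovelock gravity the Joule-Thomson inversion occurs at the deceleration parameter $q=(1-c_T^2)/2$. It coincides with the onset of acceleration precisely when gravitational waves are luminal.
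\end{abstract}

\maketitle

\section{Introduction}

Horizons connect gravity with thermodynamics. Temperature and entropy were first assigned to black holes \cite{BH} and soon afterwards to de Sitter spacetime \cite{GH}. For dynamical spacetimes with spherical symmetry, Hayward's unified first law \cite{Hayward} expresses the connection in quasi-local terms. On the apparent horizon of a Friedmann-Robertson-Walker (FRW) universe it turns the Friedmann equations into a first law, both in Einstein gravity and in Lovelock gravity \cite{CaiKim,AkbarCai,CaiCao}.

Abdusattar, Kong, You, Zhang and Hu \cite{Source} read off a pressure from this law and obtained an equation of state for the FRW universe in Einstein gravity. They showed that it has no $P$-$V$ phase transition, that its heat capacity is positive, and that its Joule-Thomson inversion point lies at $\ddot a=0$. Later work found $P$-$V$ criticality in gravity with a generalized conformal scalar field \cite{Kong}, in regularized Lovelock gravity \cite{Eff}, in five-dimensional Einstein-Gauss-Bonnet gravity \cite{EGB}, and in quasi-topological and Proca theories \cite{QT,Proca}. The Joule-Thomson expansion has also been computed beyond Einstein gravity \cite{JTconf,JTdim}. These results are derived from the background equations. They leave open whether a universe can reach the critical point, a question raised in Ref.~\cite{Eff}.

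The answer depends on the perturbations. In Lovelock gravity, gravitons propagate in an effective metric that can cease to be Lorentzian \cite{RTW}. This metric is known for FRW backgrounds \cite{PR,BS} and, in the Gauss-Bonnet case, for warped products \cite{CaoWu}. A link between thermodynamic and dynamical stability was proposed for black branes by Gubser and Mitra \cite{GM}, and one direction was proved for vacuum black branes by Hollands and Wald \cite{HW}. Relations between the heat capacity and the perturbations of static Lovelock black holes are discussed in Refs.~\cite{CE,Gannouji}. To our knowledge, no such link has been established for the cosmological equation of state.

In this paper we establish one in the form of an identity. For a FRW universe with $n\geq3$ spatial dimensions in any Lovelock theory, we find
\begin{equation}\label{main}
-R_A\left(\frac{\partial P}{\partial R_A}\right)_T=\frac{n-1}{4\pi R_A^2}\,\frac{dS}{dA}\Big[(n-2)(1+c_T^2)+4\pi R_AT\Big]\,,
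\end{equation}
where $S$ and $A$ are the entropy and area of the horizon and $c_T$ is the speed of gravitational waves. The couplings enter only through $dS/dA$ and $c_T$. The stability found in Ref.~\cite{Source} is therefore shared by every Lovelock cosmology with stable gravitons. We prove a version of Eq.~(\ref{main}) that does not require homogeneity, and analogues in four-dimensional Horndeski gravity. It follows that the critical points of Refs.~\cite{Kong,Eff} lie on dynamically unstable backgrounds. The same identity expresses the Joule-Thomson inversion point through $c_T$.

The paper is arranged as follows. Sec.~\ref{sII} reviews the equation of state. Sec.~\ref{sIII} treats Lovelock gravity, and Sec.~\ref{sIV} treats Horndeski gravity. Sec.~\ref{sV} applies the results to the Joule-Thomson expansion, and Sec.~\ref{sVI} concludes. The appendices contain two computations and two examples. We set $G=c=\hbar=k_B=1$.

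\section{Review: The equation of state on the apparent horizon}\label{sII}

A spherically symmetric spacetime with $n\ge3$ spatial dimensions has the line element
\begin{equation}\label{metric}
ds^2=h_{ij}dx^idx^j+R^2d\Omega_{n-1}^2\,,\qquad i,j=0,1\,.
\end{equation}
With $D_i$ the covariant derivative of $h_{ij}$, we define
\begin{equation}
\psi=\frac{1-D^iR\,D_iR}{R^2}\,,\qquad Y^i{}_j=-\frac{D^iD_jR}{R}\,,\qquad Y=Y^i{}_i\,.
\end{equation}
The apparent horizon $R=R_A$ is located by $D^iR\,D_iR=0$, so that $\psi=R_A^{-2}$ there. Its surface gravity is $\kappa=\frac12D^iD_iR$ \cite{Hayward}, and we write
\begin{equation}\label{tau}
T=-\frac{\kappa}{2\pi}\,,\qquad \tau\equiv2\pi R_AT=\frac12R_A^2Y\,.
\end{equation}
As in Ref.~\cite{Source}, a cosmological horizon is one with $\kappa<0$, that is, $T>0$. We keep the sign of $T$, so that the identities below also apply when $\kappa\geq0$.

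For a FRW universe with scale factor $a$, Hubble parameter $H$ and spatial curvature $k$, one has $\psi=H^2+k/a^2$ and $Y^i{}_j={\rm diag}(\ddot a/a,\psi)$. Hence
\begin{equation}\label{FRW}
\tau=\frac{1-q}{2}\,,\qquad \dot\psi=4H\psi(\tau-1)\,,\qquad q\equiv-R_A^2\,\frac{\ddot a}{a}\,,
\end{equation}
where $q$ is the usual deceleration parameter if $k=0$.

Suppose that the Friedmann equation has the form $\rho=\varrho(\psi)$. The continuity equation $\dot\rho+nH(\rho+p)=0$ then gives the work density $W=-\frac12h^{ij}T_{ij}=\frac12(\rho-p)$ as
\begin{equation}\label{W}
W=\varrho+\frac{\varrho'}{n}\,(Y-2\psi)\,,
\end{equation}
where a prime denotes $d/d\psi$. We count any cosmological constant as matter, so the pressure of Ref.~\cite{Source} is $P=W$. On the horizon, Eq.~(\ref{W}) becomes the equation of state
\begin{equation}\label{EoS}
P=\varrho+\frac{(n-1)\Gamma}{8\pi R_A^2}\,(2\pi R_AT-1)\,,\qquad \Gamma\equiv\frac{16\pi\varrho'}{n(n-1)}\,.
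\end{equation}
It is equivalent to the first law $dU=TdS-PdV$ with
\begin{equation}\label{S}
V=\frac{AR_A}{n}\,,\qquad U=-\varrho V\,,\qquad dS=\frac{\Gamma}{4}\,dA\,.
\end{equation}
Einstein gravity has $\Gamma=1$, and for $n=3$ one recovers $P=T/(2R_A)+1/(8\pi R_A^2)$ \cite{Source}. The equations of state of Refs.~\cite{Kong,Eff} are the cases with $n=3$ and $\Gamma$ linear or quadratic in $\psi$. Finally, a critical point must satisfy
\begin{equation}\label{crit}
\left(\frac{\partial P}{\partial R_A}\right)_T=\left(\frac{\partial^2P}{\partial R_A^2}\right)_T=0\,.
\end{equation}
A state that satisfies the first of these conditions is called a spinodal point.

\section{Thermodynamic stability from gravitons in Lovelock gravity}\label{sIII}

In this section we first reduce the thermodynamic response functions to a single quantity $\Q$. We then identify $\Q$ with a property of the gravitons and draw the consequences.

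At fixed $T$ we have $R_A\,\partial\psi/\partial R_A=-2\psi$ and $R_A\,\partial\tau/\partial R_A=\tau$. Differentiating Eq.~(\ref{EoS}) gives the isothermal bulk modulus
\begin{equation}\label{KT}
K_T\equiv-\frac{R_A}{n}\left(\frac{\partial P}{\partial R_A}\right)_T=\frac{n-1}{8\pi nR_A^2}\Big[(n-2)\Q+\tau\Gamma\Big]\,,
\qquad
\Q\equiv\Gamma+\frac{2\psi\Gamma'(\tau-1)}{n-2}\,.
\end{equation}
Let $s=dS/dV=(\partial P/\partial T)_V=(n-1)\Gamma/(4R_A)$. Then $(\partial V/\partial T)_P=Vs/K_T$, and the heat capacity is
\begin{equation}\label{CP}
C_P=\frac{TVs^2}{K_T}=R_A\frac{dS}{dR_A}\;\frac{\tau\Gamma}{(n-2)\Q+\tau\Gamma}\,.
\end{equation}
In a FRW universe, Eq.~(\ref{FRW}) also gives
\begin{equation}\label{QFRW}
2\Q=2\Gamma+\frac{\dot\Gamma}{(n-2)H}\,.
\end{equation}

Now consider Lovelock gravity \cite{Lovelock} with arbitrary couplings $\alpha_m$. Its field equations are
\begin{equation}\label{Love}
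-\frac12\sum_{m\geq1}\alpha_m\,(Z_m)^\mu{}_\nu=8\pi T^\mu{}_\nu\,,\qquad
(Z_m)^\mu{}_\nu=\frac1{2^m}\,\delta^{\mu\mu_1\cdots\mu_{2m}}_{\nu\nu_1\cdots\nu_{2m}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2m-1}\nu_{2m}}{}_{\mu_{2m-1}\mu_{2m}}\,.
\end{equation}
The matter is minimally coupled and spherically symmetric, but need not be homogeneous. We write $(N)_l=N(N-1)\cdots(N-l+1)$. As shown in Appendix~\ref{appA}, Eq.~(\ref{W}) holds for every metric of the form (\ref{metric}), with
\begin{equation}\label{poly}
\varrho=\frac1{16\pi}\sum_m\alpha_m(n)_{2m}\psi^m\,,\qquad \Gamma=\sum_m m\,\alpha_m(n-2)_{2m-2}\psi^{m-1}\,.
\end{equation}
Thus Eqs.~(\ref{EoS}), (\ref{KT}) and (\ref{CP}) apply to every spherical apparent horizon. The underlying first law is known \cite{MWR}, and the static case is the horizon thermodynamics of Ref.~\cite{HKM}.

Next, take a short-wavelength metric perturbation that travels radially and is traceless and tangent to the spheres. Appendix~\ref{appA} shows that its amplitude $\chi$ decouples in the principal part of the field equations, which reads $\M^{ij}D_iD_j\chi$ with
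\begin{equation}\label{M}
\M^i{}_j=\Gamma\,\delta^i_j+\frac{2\Gamma'}{n-2}\Big[(Y-\psi)\,\delta^i_j-Y^i{}_j\Big]\,.
\end{equation}
The individual components of $\M^i{}_j$ depend on the matter flux and on $\rho+p$. Its trace, however, depends only on $\psi$ and $Y$, which on the horizon are fixed by $R_A$ and $T$. Using $Y-2\psi=2\psi(\tau-1)$ we obtain the central identity
\begin{equation}\label{trace}
\M^i{}_i=2\Gamma+\frac{2\Gamma'}{n-2}\,(Y-2\psi)=2\Q\,.
\end{equation}

In an orthonormal frame $(e_0,e_1)$, the energy density of the wave is proportional to $\M^0{}_0(e_0\chi)^2+\M^1{}_1(e_1\chi)^2$. We call the gravitons stable if $\M^0{}_0>0$ and $\M^1{}_1\geq0$ for at least one radial observer. These conditions exclude a ghost and a gradient instability, respectively. The trace does not depend on the observer, so stable gravitons have $\Q>0$. Eqs.~(\ref{KT}) and (\ref{CP}) then give our first result.

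\emph{In any Lovelock theory, let a spherical apparent horizon have $T>0$, an entropy that increases with area, and stable gravitons. Then}
\begin{equation}\label{bounds}
K_T>0\,,\qquad 0<C_P<R_A\frac{dS}{dR_A}\,.
\end{equation}
\emph{In particular, it is neither a spinodal point nor a critical point.}

The sign of $T$ is essential. A black hole horizon has $\tau<0$, so the two terms in Eq.~(\ref{KT}) can cancel while $\Q>0$. There is thus no conflict with the critical points of black holes \cite{KM,HKM}.

For a FRW universe, Eq.~(\ref{M}) is diagonal in the comoving frame:
\begin{equation}\label{cT}
\M^0{}_0=\Gamma\,,\qquad \M^1{}_1=\Gamma+\frac{\dot\Gamma}{(n-2)H}\equiv\Gamma c_T^2\,.
\end{equation}
Stability now means $\Gamma>0$ and $c_T^2\geq0$, so the assumption on the entropy is automatic. Substituting $2\Q=\Gamma(1+c_T^2)$ into Eq.~(\ref{KT}) proves Eq.~(\ref{main}). Setting $K_T=0$ gives the following statement, for either sign of $\Gamma$ and any $k$.

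\emph{At every spinodal or critical point of a Lovelock FRW universe with $\Gamma\neq0$,}
\begin{equation}\label{spin}
c_T^2=-1-\frac{4\pi R_AT}{n-2}=\frac{q-(n-1)}{n-2}\,.
\end{equation}
\emph{If $T>0$, then $c_T^2<-1$.}

When $c_T^2<0$, a mode of physical wavenumber $k_{\rm ph}$ grows at the rate $|c_T|k_{\rm ph}$. This rate is unbounded, so the linearized initial value problem is ill posed. By continuity, a universe that starts with stable gravitons must cross $c_T^2=0$ or $\Gamma=0$ strictly before it arrives at such a critical point. Requiring only $\Gamma>0$ and the usual energy conditions would not exclude criticality; Appendix~\ref{appC} gives an example.

The second form of Eq.~(\ref{spin}) also covers $\kappa>0$. It shows that $c_T^2<0$ at every critical point with $q<n-1$, and $q=n-1$ is the deceleration of a stiff fluid in Einstein gravity. This threshold is attained in five-dimensional Einstein-Gauss-Bonnet gravity, the theory in which Ref.~\cite{EGB} reports a transition. With $n=4$ and $\alpha_1=1$, the bracket in Eq.~(\ref{KT}) is $2+2\pi T(R_A+12\alpha_2/R_A)$. Its only double zero is at $R_A^2=12\alpha_2$ and $\tau=-1$. There $q=3$ and $c_T^2=0$, so this critical point lies exactly on the boundary of hyperbolicity.

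A first-order transition need not end at a critical point, so we treat it separately. Suppose that two horizons with radii $R_1<R_2$ have the same $P$ and the same $T>0$, and that $\Gamma>0$ on $[R_1,R_2]$. The isobar joining them is a smooth graph $T(R_A)$ with
\begin{equation}
\frac{dT}{dR_A}=\frac{nK_T}{sR_A}\,.
\end{equation}
Since $T(R_1)=T(R_2)$, the maximum of $T$ is attained at $R_1$ or at an interior point. At that point $T>0$ and $dT/dR_A\leq0$. Therefore $K_T\leq0$ and $\Q<0$. If $\varrho>0$, moreover, the ratio $w=p/\rho=1-2P/\varrho$ is monotonic along the isobar, because $\varrho$ is. We conclude:

\emph{Two such phases of a Lovelock FRW universe are always separated, on their common isobar, by a state with $T>0$ and $c_T^2<-1$. If $\varrho>0$, its value of $w$ lies between those of the two phases.}

So a theory that is stable throughout a range of $R_A$ and $w$ has no phase coexistence in that range. We do not claim that each of the two end states must itself be unstable.

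\section{Thermodynamic stability in Horndeski gravity}\label{sIV}

In four dimensions, the critical points of Refs.~\cite{Kong,Eff} occur in scalar-tensor theories. We therefore consider the general Horndeski action $(8\pi)^{-1}\int\sqrt{-g}\,{\cal L}$ with a minimally coupled perfect fluid and a spatially flat FRW metric, as those works do. We use the conventions of Ref.~\cite{KYY}, with functions $G_2,\dots,G_5$ of $\phi$ and $X=-\frac12(\nabla\phi)^2$, and $G_4=1/2$ for Einstein gravity.

After integration by parts, the background Lagrangian is $Na^3\ell(\phi,u,H)$, where $N$ is the lapse, $u=\dot\phi/N$ and $H=\dot a/(Na)$. Varying and then setting $N=1$ gives
\begin{equation}\label{bg}
-8\pi\rho={\cal E}\equiv u\ell_u+H\ell_H-\ell\,,\qquad
8\pi(\rho+p)=\frac13\frac{d\ell_H}{dt}-u\ell_u\,,\qquad
\frac{d}{dt}(a^3\ell_u)=a^3\ell_\phi\,.
\end{equation}
We quote the kinetic and gradient coefficients of the perturbations from Refs.~\cite{KYY,DT}. For tensor modes they are
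\begin{equation}\label{tensor}
\GT=2\big[G_4-2XG_{4X}-X(HuG_{5X}-G_{5\phi})\big]\,,\qquad
\FT=2\big[G_4-X(\dot uG_{5X}+G_{5\phi})\big]\,,
\end{equation}
and for the scalar mode they are
\begin{equation}\label{scalar}
\GS=\frac{\Sigma\,\GT^2}{\Theta^2}+3\GT\,,\qquad
\FS=\frac1a\frac{d}{dt}\left(\frac{a\,\GT^2}{\Theta}\right)-\FT-\frac{4\pi(\rho+p)\,\GT^2}{\Theta^2}\,.
\end{equation}
Here $\Theta=-{\cal E}_H/6$ and $\Sigma=(u{\cal E}_u+H{\cal E}_H)/2$, and as usual $u$ and $\Theta$ are assumed nonzero. The squared speeds are $c_T^2=\FT/\GT$ and $c_S^2=\FS/\GS$. We call a background stable if
\begin{equation}\label{stable}
\GT>0\,,\qquad \FT\geq0\,,\qquad\GS\geq0\,,\qquad\FS\geq0\,.
\end{equation}
These are the standard conditions, with the marginal cases allowed.\footnote{If $\GS=0$ and $\FS<0$, the scalar does not propagate at linear order, and the background need not be pathological. Our results do not cover this case.}
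The coefficient of $\dot H$ in the pressure equation of Ref.~\cite{KYY} is $2\GT$, so $\ell_{HH}=-6\GT$. Inserting this into the definitions of $\Theta$ and $\Sigma$ gives
\begin{equation}\label{ThetaGS}
\Theta=H\GT-\frac{u\,\ell_{uH}}{6}\,,\qquad
\GS=\frac{\GT u^2}{12\,\Theta^2}\left(6\GT\ell_{uu}+\ell_{uH}^2\right).
\end{equation}

For an equation of state to exist, $T$ must be variable at fixed $R_A$. Accordingly, we consider a family of solutions on which $\rho=\varrho(H^2)$ holds whatever the fluid pressure is. Precisely, we assume that for each solution and each instant the family contains another solution with the same $(\phi,u,H)$ and a different $\dot H$. Both solutions obey $8\pi(\rho+p)=-2\Gamma\dot H$. Let $\sigma=\delta\dot u/\delta\dot H$ be the ratio of their differences. Subtracting the last two equations in (\ref{bg}) for the two solutions, we get
\begin{equation}
\ell_{HH}+\sigma\ell_{uH}=-6\Gamma\,,\qquad \ell_{uH}+\sigma\ell_{uu}=0\,.
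\end{equation}
Together with Eq.~(\ref{ThetaGS}), these imply
\begin{equation}\label{GamG}
\Gamma-\GT=\frac{\sigma^2\ell_{uu}}{6}\,,\qquad \GS=\frac{\GT\Gamma u^2\ell_{uu}}{2\Theta^2}\,.
\end{equation}
A stable background with $\Gamma>0$ thus has $\ell_{uu}\geq0$, and hence $\Gamma\geq\GT$.

Equality means that $dS=\GT\,dA/4$. The entropy then counts area in units of the effective Newton constant of the gravitons, as it does in Lovelock gravity by Eq.~(\ref{cT}). This is in the spirit of the interpretation of Wald's entropy in Ref.~\cite{BGH}. Suppose that equality holds on a time interval. Then $\sigma^2\ell_{uu}=0$, so $\ell_{uH}=-\sigma\ell_{uu}=0$ and $\Theta=H\Gamma$. Eq.~(\ref{scalar}) becomes
\begin{equation}
\FS=\frac1a\frac{d}{dt}\left(\frac{a\Gamma}{H}\right)-\FT+\frac{\Gamma\dot H}{H^2}=\Gamma+\frac{\dot\Gamma}{H}-\FT\,.
\end{equation}
Comparison with Eq.~(\ref{QFRW}) yields the sum rule
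\begin{equation}\label{sum}
2\Q=\GT+\FT+\FS\,.
\end{equation}

\emph{On such a family in any Horndeski theory, a stable background with $\Gamma>0$ obeys $dS/dA\geq\GT/4$. If equality holds on a time interval, then Eq.~(\ref{sum}) holds there. The bounds (\ref{bounds}) follow for $T>0$, and no such state is a spinodal or critical point.}

The argument against phase coexistence also carries over, since it produces a state with $\Q<0$. The condition $\Gamma=\GT$ cannot simply be dropped, as the second example in Appendix~\ref{appC} shows.

We now turn to the two theories in which critical points were found. Regularized Lovelock gravity \cite{Kobayashi} is obtained by reducing Lovelock gravity on $d$ flat dimensions with warp factor $e^{\phi}$. One rescales $\alpha_m\to\alpha_m/d$ for $m\geq2$ and sends $d\to0$. The solutions $\dot\phi=H$, which give the Friedmann equations of Ref.~\cite{Eff}, descend from flat FRW universes with $n=3+d$. Their tensor modes are a subset of the higher-dimensional ones.

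Apart from an overall factor $e^{d\phi}$, the reduced action is polynomial in $d$. Hence Eq.~(\ref{cT}) continues to $d=0$ and gives
\begin{equation}
\GT=\Gamma\,,\qquad \FT=\Gamma+\frac{\dot\Gamma}{H}\,,\qquad\FS=0\,,
\end{equation}
where $\Gamma$ is now an arbitrary polynomial. At quadratic order in the curvature this agrees with the direct computation in Ref.~\cite{Kobayashi}. All the results of Sec.~\ref{sIII} for flat FRW universes therefore hold with $n=3$. In particular, every critical point of Ref.~\cite{Eff} has either $\GT=0$ or $c_T^2<-1$. The one given there in closed form has $\Gamma=-4/\sqrt{15}$ and $\tau=\sqrt{3/5}$, so that $c_T^2=-1-2\sqrt{3/5}$.

Gravity with a generalized conformal scalar field \cite{Fernandes} needs a separate treatment. It has three couplings $\alpha,\beta,\lambda$. Only $\alpha$ enters the equation of state, through $\Gamma=1+2\alpha H^2$ \cite{Kong}, but in general $\Gamma\neq\GT$. Define $b=\Gamma-\GT$ and $\Delta=\dot\Gamma/H=2(\Q-\Gamma)$. Appendix~\ref{appB} shows that, on all solutions with this equation of state,
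\begin{equation}\label{conf}
\FT=\GT+\Delta\,,\qquad
\GS=\frac{3u^2b\,\GT\Gamma}{\Theta^2}\,,\qquad
\FS=\frac{u^2b\,(3\GT\Gamma-b\Delta)}{\Theta^2}\,.
\end{equation}
If $\Gamma>0$, stability requires $b\geq0$. Then $2\Q=\GT+\FT+2b>0$, and the bounds (\ref{bounds}) hold again for $T>0$.

If $\Gamma<0$, the absence of a tensor ghost requires $b=-(\GT+|\Gamma|)<0$, and then $\GS>0$. At a spinodal point $\Q=-\tau\Gamma$, so $\Delta=2(1+\tau)|\Gamma|$. For $T>0$ we obtain
\begin{equation}\label{cS}
c_S^2=1-\frac{2(1+\tau)}{3}\left(1+\frac{|\Gamma|}{\GT}\right)<\frac{1-2\tau}{3}\,.
\end{equation}
The only critical point with $T>0$ occurs for $\alpha<0$ and has \cite{Kong}
\begin{equation}
R_c^2=(6-4\sqrt3)\,\alpha\,,\qquad T_c=\frac{\sqrt{6+4\sqrt3}}{12\pi\sqrt{-\alpha}}\,.
\end{equation}
These values give $\Gamma=-2/\sqrt3<0$ and $\tau=1/\sqrt3>1/2$, so Eq.~(\ref{cS}) applies and its right-hand side is negative.

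\emph{For all $\beta$ and $\lambda$, the critical point of Ref.~\cite{Kong} has either $\GT\leq0$ or a scalar gradient instability with $c_S^2<(1-2/\sqrt3)/3<0$.}

\section{Joule-Thomson expansion and the speed of gravitational waves}\label{sV}

In this section we apply the same identities to the Joule-Thomson expansion, taking $\Gamma>0$ and $T>0$. By Eqs.~(\ref{EoS}) and (\ref{S}), the enthalpy is
\begin{equation}\label{H}
{\cal H}=U+PV=\frac{(n-1)\Gamma V}{8\pi R_A^2}\,(\tau-1)\,.
\end{equation}
The Joule-Thomson coefficient is $\mu=(\partial T/\partial P)_{\cal H}=[T(\partial V/\partial T)_P-V]/C_P$. With Eqs.~(\ref{KT}) and (\ref{CP}) it becomes
\begin{equation}\label{mu}
\mu=\frac{Ts-K_T}{Ts^2}=\frac{4R_A}{n(n-1)\Gamma}\left[n-1-\frac{(n-2)\Q}{\tau\Gamma}\right].
\end{equation}
For $n=3$ and $\Q=\Gamma=1$ this reduces to $\mu=4R_A/3-1/(3\pi T)$, the result of Ref.~\cite{Source}.

By Eq.~(\ref{trace}), a spherical horizon in Lovelock gravity is in the cooling region $\mu>0$ exactly when $2(n-1)\tau\Gamma>(n-2)\M^i{}_i$. For a FRW universe, Eq.~(\ref{mu}) reads
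\begin{equation}
\mu=\frac{4R_A}{n(n-1)\Gamma}\;\frac{1-(n-1)q-(n-2)c_T^2}{1-q}\,.
\end{equation}

\emph{A Lovelock FRW universe is therefore at an inversion point if and only if}
\begin{equation}\label{inv}
q=\frac{1-(n-2)c_T^2}{n-1}\,,\qquad\mbox{\emph{equivalently}}\qquad T=\frac{(n-2)(1+c_T^2)}{4\pi(n-1)R_A}\,.
\end{equation}
\emph{In four-dimensional regularized Lovelock gravity the inversion values are}
\begin{equation}\label{inv4}
q_i=\frac{1-c_T^2}{2}\,,\qquad T_i=\frac{1+c_T^2}{8\pi R_A}\,.
\end{equation}

Here $c_T$ is evaluated in the same state. Eq.~(\ref{inv4}) explains the coincidence found in Ref.~\cite{Source}: the inversion occurs at $\ddot a=0$ if and only if gravitational waves are luminal at that moment. If $0<c_T^2<1$, it occurs during deceleration, with $0<q_i<1/2$. If $c_T^2>1$, it occurs during acceleration. By Eq.~(\ref{H}), the enthalpy at the inversion point is negative exactly when $c_T^2<3$. The negative enthalpy found in Einstein gravity thus persists whenever the gravitons are not superluminal.

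In four dimensions Eq.~(\ref{mu}) gives $q_i=1-\Q/\Gamma$ for any $\varrho$. Eqs.~(\ref{sum}) and (\ref{conf}) then yield
\begin{equation}
q_i=\frac12\left(1-c_T^2-\frac{\FS}{\GT}\right)
\qquad\mbox{and}\qquad
q_i=\frac{\GT}{\Gamma}\,\frac{1-c_T^2}{2}\,,
\end{equation}
for the Horndeski families with $\Gamma=\GT$ and for the conformal scalar theory, respectively. On a stable background the latter has $0<\GT/\Gamma\leq1$. Its inversion points, studied in Ref.~\cite{JTconf}, therefore obey $|q_i|\leq|1-c_T^2|/2$.

\section{Conclusions and Discussion}\label{sVI}

We have related the equation of state of the apparent horizon to the propagation of gravitational perturbations. In Lovelock gravity, the trace of the graviton kinetic matrix determines the bulk modulus, the heat capacity and the Joule-Thomson coefficient, given $R_A$, $T$ and $dS/dA$. This holds in every dimension and without homogeneity. Horndeski families with $dS=\GT\,dA/4$ obey the corresponding sum rule (\ref{sum}).

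In these theories, dynamical stability implies thermodynamic stability of the cosmological horizon. The critical points of Refs.~\cite{Kong,Eff} remain correct solutions of Eq.~(\ref{crit}), but no dynamically stable universe passes through them. The converse implication fails. By Eq.~(\ref{main}), states with $\Gamma>0$, $T>0$ and $-1<c_T^2<0$ are thermodynamically stable although their perturbations are ill posed.

Our results have definite limits. They use the pressure and temperature of Ref.~\cite{Source}, and the four-dimensional scalar-tensor results are for flat FRW backgrounds. They do not cover quasi-topological or vector-tensor theories \cite{QT,Proca}, or models defined by a modified entropy without an action. In a Horndeski family of the kind considered here, a stable critical point with $\Gamma>0$ and $T>0$ requires $dS/dA$ to exceed $\GT/4$ somewhere in each of its neighborhoods. It would be interesting to know whether a similar excess is needed in those other theories, and whether Eq.~(\ref{trace}) has an analogue without spherical symmetry.

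\appendix

\section{Field equations and graviton kinetic matrix}\label{appA}

Let $I,J,K,L$ label directions tangent to the spheres. Apart from the curvature of $h_{ij}$, the independent nonzero curvature components of the metric (\ref{metric}) are
\begin{equation}
R^{IJ}{}_{KL}=\psi\,(\delta^I_K\delta^J_L-\delta^I_L\delta^J_K)\,,\qquad R^{iI}{}_{jJ}=Y^i{}_j\,\delta^I_J\,.
\end{equation}
We evaluate $(Z_m)^i{}_j$ with the sphere indices running over $N$ directions. By antisymmetry, at most one further upper index and one further lower index of the generalized delta can lie in the two-dimensional plane. So either all $m$ curvature factors are tangent to the sphere, or exactly one is of mixed type.

The first case contributes $(N)_{2m}\psi^m\delta^i_j$. In the second there are $m$ choices of the mixed factor and four placements of its two planar indices, and each remaining factor supplies $2\psi$. Thus
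\begin{equation}\label{Z}
(Z_m)^i{}_j=(N)_{2m}\,\psi^m\delta^i_j+2m\,(N)_{2m-1}\,\psi^{m-1}\left(Y\delta^i_j-Y^i{}_j\right).
\end{equation}

For the background, $N=n-1$. We use $(n-1)_{2m}=(n)_{2m}(n-2m)/n$ and $(n-1)_{2m-1}=(n)_{2m}/n$ in Eq.~(\ref{Love}) and obtain
\begin{equation}
-T^i{}_j=\Big(\varrho-\frac2n\psi\varrho'\Big)\delta^i_j+\frac2n\varrho'\left(Y\delta^i_j-Y^i{}_j\right),
\end{equation}
with $\varrho$ as in Eq.~(\ref{poly}). Half the trace of this equation is Eq.~(\ref{W}).

For a metric perturbation $t_{\mu\nu}$, the second-derivative part of $\delta R^{\nu_1\nu_2}{}_{\mu_1\mu_2}$ is $-2\nabla_{[\mu_1}\nabla^{[\nu_1}t^{\nu_2]}{}_{\mu_2]}$. The principal part of the left-hand side of Eq.~(\ref{Love}) is therefore (cf.\ Ref.~\cite{RTW})
\begin{equation}\label{symbol}
\sum_m\frac{m\alpha_m}{2^m}\,\delta^{\mu\mu_1\cdots\mu_{2m}}_{\nu\nu_1\cdots\nu_{2m}}\,\nabla_{\mu_1}\nabla^{\nu_1}t^{\nu_2}{}_{\mu_2}\;R^{\nu_3\nu_4}{}_{\mu_3\mu_4}\cdots R^{\nu_{2m-1}\nu_{2m}}{}_{\mu_{2m-1}\mu_{2m}}\,.
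\end{equation}
Minimally coupled matter adds no second derivatives of $t_{\mu\nu}$.

For a wave covector in the two-dimensional plane, the symbol (\ref{symbol}) commutes with the isotropy group $O(n-1)$. The traceless symmetric tensors $t_{IJ}$ form an irreducible representation that occurs only once in $t_{\mu\nu}$. They therefore decouple and share a single scalar symbol. They are also gauge invariant at this order, because a gauge mode carries one index along the wave covector.

To compute the symbol, choose two orthonormal sphere directions $2,3$ and set $t^2{}_2=-t^3{}_3=\chi$. In the component $\mu=\nu=2$ of Eq.~(\ref{symbol}) we must have $\mu_2=\nu_2=3$, and all remaining indices avoid the directions $2$ and $3$. The result is $-\frac12\M^{ij}D_iD_j\chi$, where
\begin{equation}
\M^i{}_j=\sum_m m\,\alpha_m\,(Z_{m-1})^i{}_j\Big|_{N=n-3}\,.
\end{equation}
Now insert Eq.~(\ref{Z}) and use
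\begin{equation}
(n-3)_{2m-2}=\frac{n-2m}{n-2}\,(n-2)_{2m-2}\,,\qquad (n-3)_{2m-3}=\frac{(n-2)_{2m-2}}{n-2}\,,
\end{equation}
the second for $m\geq2$. Since $n-2m=(n-2)-2(m-1)$, the sum equals Eq.~(\ref{M}).

\section{Perturbations with a generalized conformal scalar field}\label{appB}

In our normalization, the theory of Refs.~\cite{Fernandes,Kong} has
\begin{equation}
G_2=-\lambda e^{4\phi}+6\beta e^{2\phi}X+4\alpha X^2\,,\quad G_3=4\alpha X\,,\quad G_4=\frac{1-\beta e^{2\phi}}{2}+2\alpha X\,,\quad G_5=2\alpha\ln X\,,
\end{equation}
and we take $\alpha\neq0$. With $v=H+u$, the background Lagrangian and constraint are
\begin{align}
\ell&=-3H^2+\alpha(v^4-H^4)+3\beta e^{2\phi}v^2-\lambda e^{4\phi}\,,\\
{\cal E}&=-3(H^2+\alpha H^4)+3\alpha v^4+3\beta e^{2\phi}v^2+\lambda e^{4\phi}\,.
\end{align}
The Friedmann equation $3(H^2+\alpha H^4)=8\pi\rho$ of Ref.~\cite{Kong} holds exactly when the last three terms of ${\cal E}$ cancel. Then $ve^{-\phi}$ is a root of a fixed polynomial and is constant, so $\dot v=uv$. These two conditions also imply the scalar equation in (\ref{bg}).

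Eq.~(\ref{tensor}) gives $\GT=\Gamma-b$ with $b=\beta e^{2\phi}+2\alpha v^2$, and hence $\dot b=2ub$. Using $\dot u=uv-\dot H$, it also gives
\begin{equation}
\FT=1-\beta e^{2\phi}+2\alpha u^2-4\alpha\dot u=\GT+4\alpha\dot H=\GT+\Delta\,.
\end{equation}
Since $\ell_{uu}=\ell_{uH}=6b$, Eq.~(\ref{ThetaGS}) gives the value of $\GS$ in Eq.~(\ref{conf}), together with $\Theta=H\GT-ub=H\Gamma-vb$. The time derivatives we need are
\begin{equation}
\dot\Theta=\Gamma\dot H+H^2\Delta-3uvb\,,\qquad \dot{\cal G}_T=H\Delta-2ub\,.
\end{equation}
From Eq.~(\ref{scalar}) and $4\pi(\rho+p)=-\Gamma\dot H$ we have
\begin{equation}
\Theta^2\FS=\GT^2\big(H\Theta-\dot\Theta+\Gamma\dot H\big)+2\GT\dot{\cal G}_T\Theta-\FT\Theta^2\,.
\end{equation}
The terms containing $\Delta$ add up to $-\Delta(\Theta-H\GT)^2=-\Delta u^2b^2$. The others add up to $3ub\,\GT(v\GT-\Theta)=3u^2b\,\GT\Gamma$. This proves Eq.~(\ref{conf}).

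\section{Two examples on the role of the assumptions}\label{appC}

The first example shows that the gradient condition is needed. In regularized Lovelock gravity take $\varrho(0)=0$ and
\begin{equation}\label{ex}
\Gamma=1-4x+17x^2-6x^3\,,\qquad x=L^2\psi\,,
\end{equation}
where $L$ is a length. For $0\leq x\leq1$ we have $\Gamma\geq1-4x+11x^2>0$, so there is no ghost. Let ${\cal D}=x\,d/dx$. At $x=1$ one finds $\Gamma=8$, ${\cal D}\Gamma=12$ and ${\cal D}^2\Gamma=10$.

The bracket in Eq.~(\ref{KT}) is $B=(1+\tau)\Gamma-2(1-\tau){\cal D}\Gamma$, and ${\cal D}\tau=-\tau/2$ on an isotherm. At $x=1$ and $\tau=1/2$ this gives $B=12-12=0$ and ${\cal D}B=-8+18-10=0$, so the state is a critical point. It has $8\pi L^2\rho=19/2$ and $8\pi L^2p=13/2$, which satisfy the dominant and strong energy conditions. In agreement with Eq.~(\ref{spin}), it has $c_T^2=-2$.

The second example shows that the condition $\Gamma=\GT$ cannot be omitted in Sec.~\ref{sIV}. Consider a kinetic gravity braiding model \cite{KGB} with $G_2=K$ depending only on $X$, $G_3=-\ln X$, $G_4=1/2$ and $G_5=0$. Writing $K$ as a function of $u<0$, we have $\GT=\FT=1$ and $\ell=-3H^2-6Hu+K(u)$. The scalar equation is solved by $K_u=6H$. On these solutions $8\pi\rho=3H^2+K$ and $\Theta=H+u$, and Eqs.~(\ref{scalar}) and (\ref{GamG}) give
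\begin{equation}
\Gamma=1+\frac{du}{dH}\,,\qquad \GS=\frac{3\Gamma u^2}{(\Gamma-1)(H+u)^2}\,,\qquad \FS=-\frac{u}{H+u}\,.
\end{equation}
Given any $\Gamma>1$ near $H=H_0>0$, integrate $du/dH=\Gamma-1$ with $-H_0<u(H_0)<0$, and define $K$ by $K_u=6H$. The conditions (\ref{stable}) then hold near $H_0$ for every $\dot H$, including at the critical point of Eq.~(\ref{ex}). In this model, however, the gravitons are those of Einstein gravity. If the scalar is counted as matter, the entropy is $A/4$ and the equation of state is again that of Ref.~\cite{Source}, which has no critical point.

\end{document}
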